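# A short proof of the operator estimate in periodic homogenization of convolution-type operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piatnitski, Sloushch, Suslina and Zhizhina proved that the resolvent of a periodic convolution-type operator converges to the homogenized resolvent in operator norm, at the rate $O(\varepsilon)$. We give a short, self-contained proof under the same hypotheses, with an explicit constant. It uses Plancherel's theorem, Taylor's formula for $e^{it}$ and the first-order corrector. It needs no Floquet–Bloch decomposition, no perturbation theory and no further correctors.

## 1. The theorem and earlier work

Let $d\ge1$. Let $a\in L^1(\mathbb R^d)$ be even and nonnegative, with $\int a>0$. Put $M_j=\int|z|^ja(z)\,dz$ and assume $M_3<\infty$. Let $\mu(x,y)$ be measurable and $\mathbb Z^d$-periodic in each variable, with
$$\mu(x,y)=\mu(y,x),\qquad 0<\mu_-\le\mu\le\mu_+<\infty .$$
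On $L^2(\mathbb R^d)$ consider
$$A_\varepsilon u(x)=\varepsilon^{-d-2}\int a\Big(\frac{x-y}{\varepsilon}\Big)\mu\Big(\frac x\varepsilon,\frac y\varepsilon\Big)\big(u(x)-u(y)\big)\,dy .$$

Write $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and $\mu_z(x)=\mu(x,x-z)$. The *corrector* $v\in L^2(\mathbb T^d;\mathbb R^d)$ is the mean-zero solution of the cell problem
$$\int a(z)\mu_z(x)\big(v(x)-v(x-z)-z\big)\,dz=0 .\tag{1}$$
The *effective operator* is $A^0=-\operatorname{div}g^0\nabla$, with domain $H^2(\mathbb R^d)$, where
$$g^0_{ij}=\frac12\int_{\mathbb T^d}\int_{\mathbb R^d}\big(z_iz_j-z_iv_j(x)-z_jv_i(x)\big)\,a(z)\mu_z(x)\,dz\,dx .\tag{2}$$
We prove below that $v$ exists and is unique, and that $g^0$ is positive definite.

To state the constant, put
$$\sigma(k)=\int a(z)(1-\cos k\cdot z)\,dz,\qquad \gamma=\mu_-\inf_{k\ne0}\frac{\sigma(k)}{\min(|k|^2,1)},\qquad N=\frac{\mu_+M_1}{\gamma},$$
$$K_2=\mu_+\Big(\frac{M_2}2+NM_1\Big),\qquad K_3=\mu_+\Big(\frac{M_3}6+\frac{NM_2}2\Big),\qquad K=1+\frac{K_2+K_3}{\gamma}.$$

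**Theorem.** *We have $\gamma>0$, and for every $\varepsilon>0$,*
$$E(\varepsilon):=\big\|(A_\varepsilon+I)^{-1}-(A^0+I)^{-1}\big\|_{L^2\to L^2}\le\frac{1+N+K}{2\sqrt\gamma}\,\varepsilon .$$

This is Theorem 3.1 of [1], with a different explicit constant. By (3) below, our constant is controlled by a subset of the parameters used in [1]. In particular, $d$ does not appear in it explicitly.

**Previous results.** Piatnitski and Zhizhina [2] proved strong resolvent convergence when $M_2<\infty$. The operator estimate is due to Piatnitski, Sloushch, Suslina and Zhizhina [1]. They decompose $A_1$ by the Gelfand transform and isolate the lowest eigenvalue of each fibre near quasimomentum zero. They then expand its spectral projection and estimate the remainders by contour integrals. The same authors use the contour method to obtain an $O(\varepsilon^2)$ approximation when $M_4<\infty$ [3], and to treat non-symmetric kernels [4]. All earlier proofs of the theorem that I know follow this route.

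There is related work in other settings. The abstract framework of [5] also works with Floquet–Bloch fibres. Two-scale expansions give rates for Lévy-type operators in [6], for $C^1$ coefficients and smooth right-hand sides.

**What is new.** The contribution is the proof. We insert the first-order approximation, cut off sharply in frequency, into the operator and split the residual into two parts.

- The high-frequency part needs only a crude $L^2$ bound, because the energy controls the $L^2$ norm at high frequencies.
- The low-frequency part is *exactly* a Fourier multiplier applied to the homogenized solution. Taylor's formula shows that its symbol is $O(|k|^3)$.

These two observations replace all the spectral analysis in [1]. They also remove the need for the second corrector or flux corrector of the usual real-space arguments.

The ingredients are classical. The corrector and the effective matrix come from [2], and the lower bound for $\sigma$ is argued as in [1]. Proving operator estimates through a smoothed first-order approximation is the idea of Zhikov and Pastukhova [7]. A sharp Fourier cutoff appears in the correctors of Birman and Suslina [8]. No result from these papers is assumed.

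Sections 2–4 contain the whole proof. Section 5 gives two by-products.

**Notation.** We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\mathbb R^d)$. On $\mathbb T^d$, the $L^2$ norm is $\|\cdot\|_{\mathbb T}$ and the mean is $\langle\cdot\rangle$. The Fourier transform is unitary, with kernel $e^{-ik\cdot x}$. Let $P$ be the Fourier projection onto $\{|k|\le1\}$, let $Q=I-P$, and set
$$[\varphi]^2=\|\nabla P\varphi\|^2+\|Q\varphi\|^2=\int\min(|k|^2,1)\,|\hat\varphi(k)|^2\,dk .$$
Throughout, $A=A_1$ and $t$ stands for $k\cdot z$.

## 2. Coercivity and the cell problem

**Positivity of $\gamma$.** The function $\sigma$ is continuous and positive for $k\neq0$. It tends to $\int a$ at infinity, by the Riemann–Lebesgue lemma. Let $m=\min_{|k|=1}\int a(z)t^2\,dz>0$ and $r=3m/(2M_3)$. For $|k|\le r$, Taylor's formula gives
$$\sigma(k)\ge\tfrac12m|k|^2-\tfrac16M_3|k|^3\ge\tfrac14m|k|^2.$$
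Hence
$$\gamma\ge\mu_-\min\Big(\frac m4,\ \inf_{|k|\ge r}\sigma(k)\Big)>0 .\tag{3}$$
In [1], $m$ and this infimum are called $\mathcal M(a)$ and $\mathcal A_{r(a)}(a)$.

**The energy.** Let $X$ be $\mathbb R^d$ or $\mathbb T^d$, and write $\delta\varphi=\varphi(x)-\varphi(x-z)$. By Minkowski's inequality, the formula $A\varphi=\int a(z)\mu_z\,\delta\varphi\,dz$ defines a bounded operator on $L^2(X)$.

The measure $d\nu=a(z)\mu_z(x)\,dx\,dz$ on $X\times\mathbb R^d$ is invariant under the flip $(x,z)\mapsto(x-z,-z)$. So if $G\in L^2(\nu)$ is odd under the flip and $\phi\in L^2(X)$, then
$$\int G\,\phi(x)\,d\nu=-\int G\,\phi(x-z)\,d\nu=\frac12\int G\,\delta\phi\,d\nu .\tag{4}$$
Taking $G=\delta\varphi$ shows that $A$ is self-adjoint, with quadratic form $\frac12\int|\delta\varphi|^2d\nu$. Now use $\mu\ge\mu_-$, Plancherel's theorem and $\frac12|1-e^{-it}|^2=1-\cos t$. On $\mathbb R^d$ this gives
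$$(A\varphi,\varphi)\ge\mu_-\int\sigma(k)|\hat\varphi(k)|^2\,dk\ge\gamma[\varphi]^2 .\tag{5}$$
On $\mathbb T^d$ the same computation, with a sum over $k\in2\pi\mathbb Z^d$, gives $A\ge\gamma$ on mean-zero functions. That subspace is invariant because $A1=0$, so $A$ is invertible on it.

From now on, $\nu$ is the measure on $\mathbb T^d\times\mathbb R^d$.

**The corrector.** Equation (1) reads $Av=w$, where $w=\int a(z)\mu_z\,z\,dz$. We have $|w|\le\mu_+M_1$. Also $\langle w\rangle=0$, by (4) with $G=z_j$ and $\phi=1$. So (1) has a unique mean-zero solution. It is real, and
$$\|v\|_{\mathbb T}\le N .$$

**The effective symbol.** Put $q(k)=g^0k\cdot k$ and $V=k\cdot v$. By (2), $q(k)=\int(\frac12t^2-tV(x))\,d\nu$. Applying (4) with $G=t$ gives
$$q(k)=\int\Big(\frac{t^2}2+t\,k\cdot v(x-z)\Big)d\nu=\frac12\int t\,(t-\delta V)\,d\nu .\tag{6}$$
By (1), $\int(t-\delta V)V(x)\,d\nu=0$, and so $\int(t-\delta V)\,\delta V\,d\nu=0$ by (4). Since $\delta V$ has mean zero in $x$,
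$$q(k)=\frac12\int(t-\delta V)^2\,d\nu\ge\frac{\mu_-}2\int a(z)t^2\,dz\ge\mu_-\sigma(k).$$
Thus $q\ge\gamma$ on the unit sphere, and $q(k)\ge\gamma|k|^2$ by homogeneity. Consequently, for $u\in H^2(\mathbb R^d)$,
$$\gamma\|\nabla u\|^2\le(A^0u,u),\qquad\gamma\|\Delta u\|\le\|A^0u\| .\tag{7}$$

## 3. The first-order approximation

**Lemma.** *Let $b\in L^2(\mathbb T^d)$, and let $F\in L^2(\mathbb R^d)$ satisfy $PF=F$. Then*
$$\|bF\|=\|b\|_{\mathbb T}\|F\|,\qquad P(bF)=\langle b\rangle F .$$

*Proof.* First let $b=\sum b_ne^{2\pi in\cdot x}$ be a trigonometric polynomial. The Fourier transform of $e^{2\pi in\cdot x}F$ is supported in the unit ball centred at $2\pi n$. These balls are disjoint, which gives both identities.

For general $b$, take trigonometric polynomials $b^{(j)}\to b$ in $L^2(\mathbb T^d)$ and almost everywhere. By the first identity, $b^{(j)}F$ is Cauchy in $L^2(\mathbb R^d)$. Its limit is $bF$, so both identities pass to the limit. ∎

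For vector-valued $b$ and $F$, it follows by Cauchy–Schwarz that $\|b\cdot F\|\le\|b\|_{\mathbb T}\|F\|$.

The next statement is the main step. It does not involve $\varepsilon$.

**Proposition.** *For $u\in H^2(\mathbb R^d)$, put $\psi=Pu$ and $U=\psi-v\cdot\nabla\psi$. Then*
$$\|U-u\|\le(1+N)\|\nabla u\|,\tag{8}$$
$$|(AU-A^0u,\varphi)|\le K\,\|A^0u\|\,[\varphi]\qquad\text{for all }\varphi\in L^2(\mathbb R^d).\tag{9}$$

*Proof.* We have $u-U=Qu+v\cdot\nabla\psi$ and $\|Qu\|\le\|\nabla u\|$. So (8) follows from the Lemma.

The function $\psi$ is smooth, and it and its derivatives are bounded. For almost every $x$,
$$AU(x)=\int a(z)\mu_z(x)\big(\psi(x)-\psi(x-z)-v(x)\cdot\nabla\psi(x)+v(x-z)\cdot\nabla\psi(x-z)\big)\,dz .$$
By (1), we may replace $v(x)$ by $v(x-z)+z$ in this integral. Hence
$$AU(x)=\int a(z)\big(\mu_z(x)\,\alpha_z(x)+\mu_z(x)v(x-z)\cdot\beta_z(x)\big)\,dz,\tag{10}$$
where
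$$\alpha_z=\psi-\psi(\cdot-z)-z\cdot\nabla\psi,\qquad\beta_z=\nabla\psi(\cdot-z)-\nabla\psi .$$
Their Fourier transforms are
$$\hat\alpha_z=(1-e^{-it}-it)\,\hat\psi,\qquad\hat\beta_z=i(e^{-it}-1)\,k\,\hat\psi .$$
So each term under the integral in (10) is a periodic function times a function in the range of $P$, and the Lemma applies to it.

*High frequencies.* Since $|1-e^{-it}-it|\le t^2/2$ and $|e^{-it}-1|\le|t|$, we have
$$\|\alpha_z\|\le\tfrac12|z|^2\|\Delta u\|,\qquad\|\beta_z\|\le|z|\,\|\Delta u\|.$$
By the Lemma, (10) converges absolutely in $L^2$, and $\|AU\|\le K_2\|\Delta u\|$. Therefore
$$|(AU-A^0u,Q\varphi)|\le\big(K_2\|\Delta u\|+\|A^0u\|\big)\|Q\varphi\| .\tag{11}$$

*Low frequencies.* Apply $P$ under the integral in (10). By the Lemma, this replaces each periodic factor by its mean. Thus $\widehat{PAU}=p\,\hat\psi$, where
$$p(k)=\int\Big((1-e^{-it}-it)+i(e^{-it}-1)\,k\cdot v(x-z)\Big)d\nu .$$
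On the other hand, $\widehat{PA^0u}=q\,\hat\psi$. Compare $p$ with the first formula for $q$ in (6), using
$$\big|(1-e^{-it}-it)-\tfrac12t^2\big|\le\tfrac16|t|^3,\qquad\big|i(e^{-it}-1)-t\big|\le\tfrac12t^2,\qquad\langle|v|\rangle\le N .$$
We obtain $|p(k)-q(k)|\le K_3|k|^3$. Put two powers of $|k|$ on $\psi$ and one on $P\varphi$. This gives
$$|(AU-A^0u,P\varphi)|\le K_3\|\Delta u\|\,\|\nabla P\varphi\| .\tag{12}$$

Adding (11) and (12) and using (7) proves (9). ∎

## 4. Proof of the theorem

The unitary dilation $u\mapsto\varepsilon^{d/2}u(\varepsilon\,\cdot)$ conjugates $A_\varepsilon$ to $\varepsilon^{-2}A$, and $A^0$ to $\varepsilon^{-2}A^0$. Hence
$$E(\varepsilon)=\varepsilon^2\|D\|,\qquad D=(A+\varepsilon^2)^{-1}-(A^0+\varepsilon^2)^{-1}.$$

Given $f,h\in L^2(\mathbb R^d)$ of norm $1$, put $u=(A^0+\varepsilon^2)^{-1}f$ and $\varphi=(A+\varepsilon^2)^{-1}h$. For a self-adjoint operator $S\ge0$, expanding the square shows that $\|Sy+\varepsilon^2y\|^2$ is at least $\|Sy\|^2$ and at least $4\varepsilon^2(Sy,y)$. Together with (5) and (7), this gives
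$$\|A^0u\|\le1,\qquad\|A\varphi\|\le1,\qquad\|\nabla u\|\le\frac1{2\varepsilon\sqrt\gamma},\qquad[\varphi]\le\frac1{2\varepsilon\sqrt\gamma}.$$

Let $U$ be as in the Proposition. Since $A$ is self-adjoint,
$$(Df,h)=(f,\varphi)-(u,h)=(A^0u,\varphi)-(u,A\varphi)=(A^0u-AU,\varphi)+(U-u,A\varphi).$$
By (8) and (9),
$$|(Df,h)|\le K\|A^0u\|\,[\varphi]+(1+N)\|\nabla u\|\,\|A\varphi\|\le\frac{1+N+K}{2\varepsilon\sqrt\gamma}.$$
Take the supremum over $f$ and $h$, and multiply by $\varepsilon^2$. ∎

## 5. Two by-products

Neither result in this section is needed for the theorem.

**Corollary 1 (fewer moments).** *Assume $M_2<\infty$ in place of $M_3<\infty$, and put*
$$\omega(s)=\int a(z)|z|^2\min(1,s|z|)\,dz.$$
*Then $E(\varepsilon)\le C(a,\mu)\,(\varepsilon+\omega(\varepsilon))$. In particular, $E(\varepsilon)\to0$ as $\varepsilon\to0$. If $M_{2+\theta}<\infty$ for some $0<\theta<1$, then $E(\varepsilon)\le C(a,\mu,\theta)\,\varepsilon^\theta$.*

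The last assertion is stated in a remark in [1].

*Proof.* The third moment was used only in (3) and (12).

To replace (3), choose $R$ with $\int_{|z|\le R}a>0$. For $|k|\le1/R$ we have $\sigma(k)\ge\frac14\int_{|z|\le R}a(z)t^2\,dz\ge c|k|^2$ with $c>0$. So $\gamma>0$ still holds.

To replace (12), use $|1-e^{-it}-it-\frac12t^2|\le t^2\min(1,|t|)$. This gives
$$|p(k)-q(k)|\le C|k|^2\big(|k|+\omega(|k|)\big).$$
Since $\omega(|k|)\le\omega(\varepsilon)(1+|k|/\varepsilon)$, the left side of (12) is at most
$$C\|\Delta u\|\Big([\varphi]+\omega(\varepsilon)\big(\|\varphi\|+\varepsilon^{-1}[\varphi]\big)\Big).$$
In Section 4 we also have $\|\varphi\|\le\varepsilon^{-2}$, so the same argument gives the stated bound.

Finally, $\omega(\varepsilon)\to0$ by dominated convergence, and $\omega(\varepsilon)\le M_{2+\theta}\,\varepsilon^\theta$. For $\varepsilon\ge1$, use $E(\varepsilon)\le2$. ∎

**Corollary 2 (the order is sharp).** *Under the hypotheses of the theorem, if $v\ne0$ then $\liminf_{\varepsilon\to0}E(\varepsilon)/\varepsilon>0$.*

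*Proof.* Let $\hat\chi$ be the indicator function of the unit ball. For $\varepsilon\le1$ put
$$u=\varepsilon^{d/2-2}\chi(\varepsilon\,\cdot),\qquad f=(A^0+\varepsilon^2)u,\qquad W=v\cdot\nabla u.$$
Then $\|f\|$ does not depend on $\varepsilon$, $Pu=u$ and $U=u-W$. Let $\hat v_n\in\mathbb C^d$ be the Fourier coefficients of $v$. By the Lemma and its proof, $PW=0$ and
$$\|W\|^2=\sum_n\|\hat v_n\cdot\nabla u\|^2=c^2\varepsilon^{-2},\qquad c^2=\sum_n\|\hat v_n\cdot\nabla\chi\|^2>0 .$$
The function $\eta=Df+W$ satisfies $(A+\varepsilon^2)\eta=A^0u-AU+\varepsilon^2W$. Pairing with $\eta$, and using (5), (9) and $W=QW$, gives
$$\gamma[\eta]\le K\|f\|+c\varepsilon.$$
Therefore $\|Df\|\ge\|Q(\eta-W)\|\ge\|W\|-[\eta]\ge c/\varepsilon-O(1)$. ∎

For example, take $a(z)=e^{-\pi|z|^2}$ and $\mu(x,y)=3+\cos2\pi x_1+\cos2\pi y_1$. Then $w_1(x)=e^{-\pi}\sin2\pi x_1$, so $v\neq0$.
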